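\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\epem}{e^+e^-}
\newcommand{\PiT}{\Pi_T}
\newcommand{\FT}{F_T}
\newcommand{\NTC}{N_{\mathrm{TC}}}
\newcommand{\sanom}{\sigma_{\mathrm{anom}}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title{Optimal Bounds on Resonant and Non--Resonant\\ Photon--Technipion Production at Lepton Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The process $\epem\to\gamma\PiT$ receives a non--resonant contribution from the triangle anomaly and a resonant one from technivector mesons. Existing calculations either add the two with a free relative coefficient or evaluate them one model at a time. This paper bounds their sum in all minimal five--dimensional and linear moose descriptions of technicolor, for any geometry, any number of resonances and any profile of the symmetry--breaking scalar. Below the first resonance, the ratio of the full cross section to the anomaly--mediated one is at least the normalized left--right current correlator at the same energy. It is also at least $\exp(Ss/4\pi\FT^2)$, where $S$ is the Peskin--Takeuchi parameter. For models without a bulk scalar we find an upper bound and the best lower bound for given $S$ and $M_{\rho_T}$, and we show that the amplitude has no zero below $\sqrt2\,M_{\rho_T}$. Explicit models attain or approach each bound. We translate the results into limits on the radiative coupling of the Technicolor Straw Man Model.
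\end{abstract}

\section{Introduction}

Walking technicolor models with many technifermion doublets have a small technipion decay constant $\FT$ and correspondingly light technihadrons. The Technicolor Straw Man Model (TCSM) \cite{Lane} describes the bound states of the lightest doublet $(T_U,T_D)$, whose charges obey $Q_U-Q_D=1$. These include the neutral technipions $\pi_T^0$ and $\pi_T^{0\prime}$, denoted collectively by $\PiT$, and the technivectors $\rho_T$ and $\omega_T$. A lepton collider can look for a technipion recoiling against a monochromatic photon. The same signal arises in any confining sector with electroweak charges and a light pseudo--Goldstone boson.

This study asks how large the cross section for $\epem\to\gamma\PiT$ must be. An exclusion limit needs a lower bound on the signal, and so it depends on how the anomaly and the resonances interfere. Two kinds of description have been used to combine them:
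\begin{enumerate}
\item Additive Approach: Lane, Lynch, Mrenna and Simmons \cite{LLMS} add the anomaly amplitude \cite{anomaly} to the amplitude of the lightest technivectors. The relative weight is set by a free mass parameter $M_V$, and heavier resonances are omitted. Hidden local symmetry Lagrangians \cite{FKTUY,LaneMartin} place such couplings in a gauge--invariant framework.
\item Tower Approach: the resonances are the modes of a five--dimensional gauge field or a linear moose \cite{SS,HS,bulkscalar}, and a Chern--Simons term supplies the anomaly. This fixes the relative weight once a background is chosen. The amplitude has been computed for several backgrounds \cite{GR1,GR2,LMR}.
\end{enumerate}
The earlier results closest to ours concern towers without a bulk scalar. For these, Son and Yamamoto \cite{SY} related the anomalous three--current correlator to the left--right correlator. Colangelo, Sanz-Cillero and Zuo \cite{CSZ} showed that the $\gamma^*\gamma\pi$ form factor equals the pion vector form factor, and that its slope at $s=0$ is fixed by $S$. Neither relation gives the size of the amplitude at the energies near the pole where a search is most sensitive. Unitarity and positivity give upper limits on anomalous amplitudes \cite{TW,bootstrap}, but we know of no lower limit on this one at timelike momenta.

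Our goal is to remove the dependence on the background. Let $\sanom$ be the anomaly--mediated cross section and $M$ the mass of the lightest technivector. Let $L(s)$ be the left--right current correlator of the doublet, normalized to $L(0)=1$, so that its contribution to the oblique parameter \cite{PT} is $S=4\pi\FT^2L'(0)$. We show that every tower model, with or without a bulk scalar, satisfies
\begin{equation}
\frac{\sigma(\epem\to\gamma\PiT)}{\sanom}\ \ge\ \max\left\{L(s),\ \exp\frac{Ss}{4\pi\FT^2}\right\}\ ,\qquad s<M^2\ .
\label{eq:main1}
\end{equation}
Without a bulk scalar, and in the same energy range,
\begin{equation}
\left(\frac{1-s/2M^2}{1-s/M^2}\right)^{2}\exp\left[\left(\frac{S}{4\pi\FT^2}-\frac1{M^2}\right)s\right]\ \le\ \frac{\sigma(\epem\to\gamma\PiT)}{\sanom}\ \le\ \left(\frac{1+L(s)}{2}\right)^{2}\ .
\label{eq:main2}
\end{equation}
No radiative coupling appears in these bounds, and none of them can be improved using only the quantities it contains. They are tree--level statements about the class of models defined in Section~\ref{sec:towers}. We do not claim them for an arbitrary confining gauge theory.

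In Section~\ref{sec:approaches} we review the additive approach, define the tower models, and write both in a common form. In Section~\ref{sec:bounds} we derive the bounds and construct the models that saturate them. In Section~\ref{sec:samples} we compare them with solvable backgrounds and with the benchmarks of \cite{LLMS}.

\section{Phenomenological Approaches}
\label{sec:approaches}

\subsection{Adding the Anomaly and the Lightest Technivectors}
\label{sec:additive}

The anomaly alone gives \cite{anomaly,LLMS}
\begin{equation}
\sanom=\frac{\alpha^3\NTC^2}{192\pi^2\FT^2}\left(1-\frac{M_{\PiT}^2}{s}\right)^{3}
\sum_{\lambda=L,R}\left|\mathcal V_{\gamma\gamma\PiT}-\frac{2\zeta_{\lambda}}{\sin2\theta_W}\,
\frac{s\,\mathcal V_{\gamma Z\PiT}}{s-M_Z^2+iM_Z\Gamma_Z}\right|^2\ ,
\label{eq:sanom}
\end{equation}
where $\zeta_\lambda=T^3_{e_\lambda}+\sin^2\theta_W$ and we have written the kinematic factor in the standard $P$--wave form. For the $\pi_T^0$ the anomaly factors are
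\begin{equation}
\mathcal V_{\gamma\gamma\pi_T}=2(Q_U+Q_D)c_\chi\ ,\qquad
\mathcal V_{\gamma Z\pi_T}=\frac{(Q_U+Q_D)(1-4\sin^2\theta_W)c_\chi}{\sin2\theta_W}\ .
\end{equation}
Those of the $\pi_T^{0\prime}$ are listed in \cite{LLMS}. As there, the technipion couples only through its component $c_\chi$ along the lightest doublet.

We work to lowest order in $\alpha$, neglect widths, and take $\rho_T$ and $\omega_T$ to be degenerate. The photon mixes with them with strengths $e/g_\rho$ and $(Q_U+Q_D)e/g_\rho$. Their couplings to $\gamma\pi_T^0$ are $e(Q_U+Q_D)c_\chi/M_V$ and $ec_\chi/M_V$.\footnote{These are the $U(2)$--symmetric values. The $\rho_T\gamma\pi_T$ coupling printed in \cite{LLMS} has an extra factor of 2.} Summing the two resonances reproduces the anomaly factors, for both photon and $Z$ exchange. The prescription of \cite{LLMS} therefore becomes
\begin{equation}
\sigma=\sanom\,|\varphi(s)|^2\ ,\qquad
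\varphi(s)=1+c\,\frac{s}{M^2-s}\ ,\qquad c=\frac{8\pi^2\FT}{\NTC\,g_\rho M_V}\ .
\label{eq:additive}
\end{equation}
Nothing within this approach fixes the size or the sign of $c$, or limits the error made by dropping the heavier states.

\subsection{Technivector Towers}
\label{sec:towers}

A tower model has $U(2)_L\times U(2)_R$ gauge fields on an interval $0\le z\le\ell$, with a parity--symmetric Yang--Mills action, a Chern--Simons term, and possibly a bifundamental scalar. The boundary values at $z=0$ are the electroweak gauge fields. We choose the coordinate $z$ so that the Lagrangian of the transverse vector and axial fields is
\begin{equation}
\mathcal L=-\frac14\int\left(V_{\mu\nu}^2+A_{\mu\nu}^2\right)dm
+\frac12\int\left[(\partial_zV_\mu)^2+(\partial_zA_\mu)^2\right]dz
+\frac12\int A_\mu^2\,dh\ .
\label{eq:lagrangian}
\end{equation}
For a metric $a(r)^2(dx^2-dr^2)$ and gauge coupling $g_5(r)$, this means $dz=g_5^2\,dr/a$ and $dm=a\,dr/g_5^2$. The weight $dh$ is proportional to the square of the scalar background, which carries the anomalous dimension of a walking theory.

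We allow $m$ and $h$ to be arbitrary finite positive measures on $(0,\ell]$.\footnote{An anti--de Sitter boundary or a soft wall is reached by removing a cutoff. Each inequality below survives that limit whenever the quantities in it converge.} Point masses in $m$ describe brane kinetic terms or the sites of a moose. At $z=\ell$ the vector field is free. The axial field either vanishes there or is free, and in the second case we require $h\ne0$. We call a model \emph{Higgsless} if $h=0$ and the axial field vanishes at $\ell$. The class is minimal in that it contains no higher--dimension bulk operators. In particular it omits the homogeneous terms of \cite{FKTUY}, which would make $c$ arbitrary, and the non--minimal terms of \cite{LaneMartin}.

Let $V(s,z)$ and $A(s,z)$ solve the field equations at momentum squared $s$, with value 1 at $z=0$. With primes on these profiles denoting $\partial_z$, the equations read
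\begin{align}
\int V'g'\,dz&=s\int Vg\,dm-V'(0)\,g(0)\ ,\label{eq:weakV}\\
\int A'g'\,dz+\int Ag\,dh&=s\int Ag\,dm-A'(0)\,g(0)\ .\label{eq:weakA}
\end{align}
Here $g$ is any test function, except that it must vanish at $\ell$ in Equation~\ref{eq:weakA} if $A$ does. Equation~\ref{eq:weakV} describes a string with mass distribution $m$ \cite{KK}; a similar mechanical analogy was used for mooses by Georgi \cite{Georgi}.

The technipion wave function is $\Psi(z)=A(0,z)$, and $\FT^2=-\Psi'(0)$. Integrating $\Psi''dz=\Psi\,dh$ inward from $\ell$ shows that $\Psi$ is positive on $[0,\ell)$, non--increasing and convex. Hence
\begin{equation}
0\le-\Psi'\le\FT^2\ .
\label{eq:Psi}
\end{equation}
The left--right correlator is the difference of the two boundary derivatives,
\begin{equation}
\FT^2L(s)=V'(s,0)-A'(s,0)=\FT^2+s\sum_n\frac{f_n^2}{M_n^2-s}-s\sum_n\frac{f_{An}^2}{M_{An}^2-s}\ ,
\label{eq:L}
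\end{equation}
where $M=M_1<M_2<\cdots$ and $M_{An}$ are the vector and axial masses, and $f_n$ and $f_{An}$ their decay constants. In the notation of Section~\ref{sec:additive}, $f_1=M/g_\rho$.

We need one standard fact of Sturm--Liouville theory \cite{KK}. A solution with $s$--independent data at $z=\ell$, evaluated at another point, is an entire function of $s$ of order at most $1/2$. Its zeros are simple, and they are the eigenvalues of the problem clamped at that point. It therefore equals its value at $s=0$ times the product over those zeros. At $z=0$ the products are
\begin{equation}
D_V(s)=\prod_n\left(1-\frac{s}{M_n^2}\right)\ ,\qquad D_A(s)=\prod_n\left(1-\frac{s}{M_{An}^2}\right)\ .
\end{equation}
It follows that
\begin{equation}
V(s,\ell)=\frac1{D_V(s)}\ ,\qquad\lim_{z\to\ell}\frac{A(s,z)}{\Psi(z)}=\frac1{D_A(s)}\ .
\label{eq:endvalues}
\end{equation}
For a finite moose these are statements about polynomials.

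\subsection{The Combined Amplitude}
\label{sec:combined}

For the neutral fields, the part of the Chern--Simons term linear in the axial field is $(\NTC/4\pi^2)\int\Tr A\wedge dV\wedge dV$, up to surface terms. We include the surface terms that preserve vector gauge invariance at both ends and axial gauge invariance at $z=\ell$. Let $\theta$ be the Goldstone phase, so that $A-d\theta$ is gauge invariant, and let $v$ be the vector field at $z=0$. The action is then
\begin{equation}
\frac{\NTC}{4\pi^2}\Tr\left[\int_{\rm bulk}(A-d\theta)\wedge dV\wedge dV-\int_{z=0}\theta\,dv\wedge dv\right]\ .
\end{equation}
The technipion mode has $A-d\theta=\Psi\,d\pi/\FT$ and $\theta|_{z=0}=-\pi/\FT$. An integration by parts in four dimensions gives
\begin{equation}
\frac{\NTC}{4\pi^2\FT}\int\Tr\,\pi\left[dv\wedge dv+\int_0^\ell\Psi\,\partial_z\left(d_4V\wedge d_4V\right)dz\right]\ .
\end{equation}
The first term is the anomaly vertex of Equation~\ref{eq:sanom}. In the second, the real photon has the flat profile $V(0,z)=1$, and the virtual photon or $Z$ has the profile $V(s,z)$. Charge conjugation forbids a contribution from the axial part of the $Z$. Thus $\sigma=\sanom|\varphi(s)|^2$ for both technipions, with
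\begin{equation}
\varphi(s)=1+\int_0^\ell\Psi\,V'\,dz=\int V(s,z)\,d\mu(z)\ ,\qquad
d\mu=-\Psi'dz+\Psi(\ell)\,\delta_\ell\ .
\label{eq:phi}
\end{equation}
This is the form factor found in \cite{GR1} for the hard wall and in \cite{GR2,CSZ} for Higgsless models. The property we shall use is that $\mu$ is a probability measure, with $\mu([z,\ell])=\Psi(z)$.

In a Higgsless model, a potential for the Goldstone field leaves all the profiles unchanged, and Equation~\ref{eq:phi} holds for any $M_{\PiT}$. With a bulk scalar it holds to leading order in the explicit chiral symmetry breaking, as does the anomaly amplitude itself.

Expanding $V$ in the vector modes $\psi_n$, normalized by $\int\psi_n^2\,dm=1$, gives
\begin{equation}
\varphi(s)=1+\sum_nc_n\,\frac{s}{M_n^2-s}\ ,\qquad c_n=\int\psi_n\,dm\int\psi_n\,d\mu\ .
\label{eq:modes}
\end{equation}
The additive prescription keeps only the first term of this sum, with $c=c_1$. The higher $c_n$ can have either sign, so the full sum cannot be bounded term by term. We work instead with Equation~\ref{eq:phi}.

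\section{Bounds on $\epem\to\gamma\PiT$}
\label{sec:bounds}

\subsection{General Tower Models}
\label{sec:general}

For $0\le s<M^2$, every tower model obeys
\begin{gather}
\varphi(s)^2\ \ge\ L(s)\ \ge\ 1\ ,\label{eq:B1}\\
\varphi(s)^2\ \ge\ \exp\frac{Ss}{4\pi\FT^2}\ ,\label{eq:B2}\\
1+\frac{D_A(s)}2\left[L(s)-1\right]\ \le\ \varphi(s)\ \le\ \frac1{D_V(s)}\ .\label{eq:B3}
\end{gather}
The first two inequalities give Equation~\ref{eq:main1}. The lower bound in the third contains the full resonance pole, and is the stronger one close to it.

We begin with the vector profile. It satisfies
\begin{equation}
V(z)=1+s\int\min(z,y)\,V(y)\,dm(y)\ .
\end{equation}
The kernel is non--negative and its largest eigenvalue is $1/M^2$. For $0\le s<M^2$ the iterative solution therefore converges, and all its terms are non--negative. Hence
\begin{equation}
V\ge1\ ,\qquad V'(z)=s\int_{(z,\ell]}V\,dm\ge0\ .
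\label{eq:mono}
\end{equation}
Since $\mu$ is a probability measure, $1\le\varphi\le V(\ell)=1/D_V$. The interference is constructive, and the upper bound in Equation~\ref{eq:B3} holds.

To prove Equation~\ref{eq:B1} we express $L$ as a minimum. Consider
\begin{equation}
\mathcal Q[g]=\int g'^2dz+\int g^2dh-s\int g^2dm
\end{equation}
on functions obeying the axial boundary condition at $\ell$. If $g(0)=0$, Rayleigh's principle gives $\mathcal Q[g]\ge(1-s/M^2)\int g'^2dz$. So $A$ is the unique minimizer of $\mathcal Q$ among functions with $g(0)=1$, and $\mathcal Q[A]=-A'(0)$ by Equation~\ref{eq:weakA}. Because $\mathcal Q[|A|]=\mathcal Q[A]$, uniqueness also shows that $A\ge0$.

Now write $g=VB$ with $B(0)=1$. We have $g'^2=V^2B'^2+V'(VB^2)'$, and Equation~\ref{eq:weakV} with test function $VB^2$ evaluates the integral of the last term. The result is
\begin{equation}
\mathcal Q[VB]=\int V^2\left(B'^2dz+B^2dh\right)-V'(0)\ ,
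\end{equation}
and therefore
\begin{equation}
\FT^2L(s)=\min_{B(0)=1}\int V^2\left(B'^2dz+B^2dh\right)\ .
\label{eq:variational}
\end{equation}
At $s=0$ the minimizer is $\Psi$ and the minimum is $\FT^2$. Since $V\ge1$, it follows that $L\ge1$. For $s>0$ we use the trial function
\begin{equation}
B(z)=\frac1Z\int_{[z,\ell]}\frac{d\mu}{V}\ ,\qquad Z=\int\frac{d\mu}{V}\ .
\end{equation}
It has $B(0)=1$, and it vanishes at $\ell$ whenever $\Psi$ does. Its derivative obeys $VB'=\Psi'/Z$. Because $V$ is non--decreasing and $\mu([z,\ell])=\Psi(z)$, it also obeys $0\le VB\le\Psi/Z$. Inserting both relations in Equation~\ref{eq:variational},
\begin{equation}
\FT^2L(s)\le\frac1{Z^2}\int\left(\Psi'^2dz+\Psi^2dh\right)=\frac{\FT^2}{Z^2}\ .
\end{equation}
The Cauchy--Schwarz inequality gives $Z\varphi=\int V^{-1}d\mu\int V\,d\mu\ge1$. Hence $L\le\varphi^2$.

Next, let $W=\ln V$. It vanishes at $z=0$, is free at $\ell$, and satisfies $-W''dz=s\,dm+W'^2dz$. Dropping the non--negative last term gives
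\begin{equation}
W(z)\ge s\,t(z)\ ,\qquad t(z)=\int\min(z,y)\,dm(y)=\partial_sV(s,z)\big|_{s=0}\ .
\end{equation}
By Jensen's inequality, $\varphi(s)\ge\exp(s\int t\,d\mu)=\exp[s\varphi'(0)]$. Expanding Equation~\ref{eq:B1} about $s=0$, we find
\begin{equation}
\varphi'(0)\ \ge\ \frac{L'(0)}{2}=\frac{S}{8\pi\FT^2}\ ,
\label{eq:slope}
\end{equation}
and Equation~\ref{eq:B2} follows. The slope relation of \cite{CSZ} thus becomes an inequality of definite direction when a bulk scalar is present.

The remaining bound comes from an identity. Write Equation~\ref{eq:weakV} with $g=A\Psi$. Subtract Equation~\ref{eq:weakA} with $g=V\Psi$, and add Equation~\ref{eq:weakA} at $s=0$ with $g=VA$. All integrals over $m$ and $h$ cancel, leaving
\begin{equation}
L(s)-1=2\int_0^\ell A\,V'\,\frac{(-\Psi')}{\FT^2}\,dz\ .
\label{eq:identity}
\end{equation}
This differs from $2(\varphi-1)=2\int\Psi V'dz$ by two factors in the integrand. One is $-\Psi'/\FT^2$, which lies between 0 and 1 by Equation~\ref{eq:Psi}. The other is $A/\Psi$. The field equations give
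\begin{equation}
A'\Psi-A\Psi'=s\int_{(z,\ell]}A\Psi\,dm\ge0\ ,
\end{equation}
so $A/\Psi$ is non--decreasing. By Equation~\ref{eq:endvalues},
\begin{equation}
1\le\frac{A}{\Psi}\le\frac1{D_A(s)}\ .
\label{eq:ratio}
\end{equation}
Since $V'\ge0$, Equation~\ref{eq:identity} gives $L-1\le2(\varphi-1)/D_A$. This completes the derivation of Equation~\ref{eq:B3}.

\subsection{Higgsless Models}
\label{sec:higgsless}

Without a bulk scalar, $\Psi=1-z/\ell$ and $\FT^2=1/\ell$. We rescale $z$ and $m$ so that $\ell=1$, which makes $d\mu=dz$. With $x=s/M^2$, the further bounds are
\begin{align}
\varphi(s)&\ \le\ \frac{1+L(s)}{2}\ ,&&0\le x<1\ ,\label{eq:H1}\\
\varphi(s)&\ \ge\ \frac{1-x/2}{1-x}\,\exp\left[\left(\frac{SM^2}{8\pi\FT^2}-\frac12\right)x\right]\ ,&&0\le x<1\ ,\label{eq:H2}\\
|\varphi(s)|&\ \ge\ \frac{1-x/2}{x-1}\ ,&&1<x\le2\ .\label{eq:H3}
\end{align}
The first two give Equation~\ref{eq:main2}. The third covers a collider running above the pole, where the resonance and the anomaly interfere destructively. By \cite{CSZ}, all three apply to the technipion vector form factor as well.

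Equation~\ref{eq:H1} is immediate. Here $-\Psi'=\FT^2$, so Equations~\ref{eq:identity} and~\ref{eq:ratio} give $L-1=2\int AV'dz\ge2(\varphi-1)$. Together with Equation~\ref{eq:B1}, this places $\varphi$ between the geometric and arithmetic means of $1$ and $L$. As $s\to0$ the two means agree to first order, and we recover the known equality $\varphi'(0)=S/8\pi\FT^2$.

For the other two bounds, let $u(s,z)$ be the vector solution with $u(s,1)=1$, so that $V(s,z)=u(s,z)/u(s,0)$. By the product formula of Section~\ref{sec:towers},
\begin{equation}
u(s,z)=\prod_k\left[1-s\lambda_k(z)\right]\ .
\label{eq:uprod}
\end{equation}
Here $\lambda_1(z)\ge\lambda_2(z)\ge\cdots\ge0$ are the eigenvalues, on $L^2(dm)$, of the Green function of the string clamped at $z$,
\begin{equation}
G_z(y,y')=\max\left\{\min(y,y')-z,\,0\right\}\ .
\end{equation}
The list is padded with zeros if necessary, and $\lambda_k(0)=1/M_k^2$.

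These eigenvalues have two useful properties. First, the quadratic form of $G_z$ is
\begin{equation}
\langle g,G_zg\rangle=\int_z^1\left(\int_{(y,1]}g\,dm\right)^2dy\ ,
\end{equation}
which is non--increasing in $z$. By the min--max principle, so is every $\lambda_k(z)$. Second, $0\le G_z\le(1-z)G_0$ pointwise, because $\min(y,y')\le1$. Then $\langle g,G_zg\rangle\le(1-z)\langle|g|,G_0|g|\rangle$, and so
\begin{equation}
\lambda_1(z)\le\frac{1-z}{M^2}\ .
\label{eq:lambda}
\end{equation}

Take $0\le x<1$, and define
\begin{equation}
p(z)=1-M^2\lambda_1(z)\ ,\qquad q(z)=\sum_{k\ge2}\left[\lambda_k(0)-\lambda_k(z)\right]\ ,\qquad\kappa=\frac{x}{1-x}\ .
\end{equation}
Both $p$ and $q$ are non--decreasing, and $z\le p(z)\le1$. In the ratio $u(s,z)/u(s,0)$, the $k=1$ factor equals $1+\kappa p$. To each of the others we apply $(1-a)/(1-b)\ge e^{b-a}$, which holds for $0\le a\le b<1$. This gives
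\begin{equation}
V(s,z)\ge\left[1+\kappa p(z)\right]e^{sq(z)}\ .
\end{equation}
Chebyshev's integral inequality states that the average of a product of two non--decreasing functions is at least the product of their averages. Using it and then Jensen's inequality, with bars denoting averages over $[0,1]$, we obtain
\begin{equation}
\varphi(s)\ge(1+\kappa\bar p)\,e^{s\bar q}\ .
\end{equation}
Equation~\ref{eq:uprod} also gives $\varphi'(0)=\bar p/M^2+\bar q$. Eliminating $\bar q$,
\begin{equation}
\varphi(s)\ge(1+\kappa\bar p)\,e^{-x\bar p}\,\exp\frac{Ss}{8\pi\FT^2}\ .
\end{equation}
The logarithmic derivative of $(1+\kappa\bar p)e^{-x\bar p}$ with respect to $\bar p$ is $x/(1-x+x\bar p)-x$, which is non--negative for $\bar p\le1$. Since $\bar p\ge1/2$, we may replace $\bar p$ by $1/2$. The result is Equation~\ref{eq:H2}. Along the way we have recovered $S\ge4\pi\FT^2/M^2$, which is known from \cite{CKT}. The exponential in Equation~\ref{eq:H2} is therefore never less than one.

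Finally, take $1<x\le2$. By Equation~\ref{eq:lambda}, every factor in Equation~\ref{eq:uprod} lies in the interval $[1-x(1-z),\,1]$, and so has modulus at most one. We claim that
\begin{equation}
u(s,z)\ge1-x(1-z)\ ,\qquad0\le z\le1\ .
\label{eq:chord}
\end{equation}
Let $z_0=1-1/x$, where the right side vanishes. For $z\ge z_0$ all the factors are non--negative. Then $u\ge0$, and $u''dz=-su\,dm$ shows that $u$ is concave on $[z_0,1]$. Equation~\ref{eq:chord} holds at both ends of this interval, and hence throughout it. For $z<z_0$ the right side is negative, so there is nothing to prove unless $u<0$. In that case some factor is negative, with modulus at most $x(1-z)-1$, while all the others have modulus at most one. This proves the claim.

Integrating Equation~\ref{eq:chord} gives $\int_0^1u\,dz\ge1-x/2$. At $z=0$ the first factor is $1-x$, so $|u(s,0)|\le x-1$. The ratio of these two estimates is Equation~\ref{eq:H3}.

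\subsection{Models That Saturate the Bounds}
\label{sec:optimal}

Two Higgsless constructions suffice. The first is the three--site model, in which $m$ is a single point mass at $z=1$. It has $V=1+zx/(1-x)$ and $A=\Psi$, so that
\begin{equation}
\varphi=\frac{1-x/2}{1-x}\ ,\qquad L=\frac1{1-x}\ ,\qquad D_A=1\ ,\qquad S=\frac{4\pi\FT^2}{M^2}\ .
\end{equation}
It saturates Equation~\ref{eq:H1} for any value of $L$, the lower bound in Equation~\ref{eq:B3}, and Equation~\ref{eq:H3}. It therefore has the smallest cross section of all Higgsless models with given $M$ and $\sanom$, at every energy up to $\sqrt2\,M$. At that energy its amplitude vanishes, so the zero--free range cannot be extended.

The second construction adds a nearly degenerate vector and axial pair to any finite moose. Insert a point mass $\tau/\epsilon$ at $z=\epsilon$, closer to the boundary than all the other sites. The solution $u$ is unchanged for $z\ge\epsilon$, and it stays bounded on $[0,\epsilon]$. Its boundary value becomes $u(s,0)-s\tau\,u(s,\epsilon)$, and the axial solution changes in the same way. In a Higgsless model $L=1/D_VD_A$, as one sees by evaluating the constant Wronskian $V'A-VA'$ at both ends \cite{CKT}. As $\epsilon\to0$ we thus find
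\begin{equation}
D_{V,A}\to(1-\tau s)D_{V,A}\ ,\qquad\varphi\to\frac{\varphi}{1-\tau s}\ ,\qquad L\to\frac{L}{(1-\tau s)^2}\ ,\qquad S\to S+8\pi\FT^2\tau\ .
\end{equation}

Start from $m=0$, where $\varphi=L=1$, and repeat this step. In the limit, $\varphi^2=L$ and $\varphi=1/D_V$ for any prescribed finite spectrum. This saturates Equation~\ref{eq:B1} and the upper bound in Equation~\ref{eq:B3}.

Now apply the step $K$ times with $\tau=b/K$ and let $K\to\infty$. The new states become arbitrarily heavy, $\varphi$ is multiplied by $e^{bs}$, and $S$ increases by $8\pi\FT^2b$. Starting from $m=0$, this saturates Equation~\ref{eq:B2} for every $S$. Starting from the three--site model, it saturates Equation~\ref{eq:H2} for every allowed pair $(S,M)$, at all energies below the pole at once.

The restriction to Higgsless models in Equation~\ref{eq:H1} is necessary. Take a free axial field at $\ell$, and let $h$ be a point mass of fixed weight that approaches $z=0$. Then $L\to1$ by Equation~\ref{eq:identity}, while $\Psi\to1$ and $\varphi\to1/D_V$.

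\section{Sample Calculations}
\label{sec:samples}

Letting $s\to M^2$ converts the bounds into limits on the coefficient of the lightest resonance. For every tower model, Equation~\ref{eq:B3} gives
\begin{equation}
\frac{f_1^2}{2\FT^2}\prod_{n\ge1}\left(1-\frac{M^2}{M_{An}^2}\right)\ \le\ c_1\ \le\ \prod_{n\ge2}\left(1-\frac{M^2}{M_n^2}\right)^{-1}\ .
\label{eq:cgeneral}
\end{equation}
For Higgsless models, Equations~\ref{eq:H1} and~\ref{eq:H2} give in addition
\begin{equation}
\frac12\exp\left(\frac{SM^2}{8\pi\FT^2}-\frac12\right)\ \le\ c_1\ \le\ \frac{f_1^2}{2\FT^2}\ .
\label{eq:chiggsless}
\end{equation}
Through Equation~\ref{eq:additive}, these confine $M_V$ to an interval determined by two--point functions alone.

Table~\ref{tab:models} compares the bounds with three solvable Higgsless backgrounds. At $\sqrt s=0.8M$, the lower bound in Equation~\ref{eq:main2} is within 15\% of the exact cross section in each case.

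\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccc}
\hline
 & Three--site & Flat & AdS hard wall\\
\hline
$\varphi(s)$ & $(1-x/2)/(1-x)$ & $(\tan k)/k$ & $4\,[1/J_0(k)-1]/k^2$\\
$L(s)$ & $1/(1-x)$ & $2k/\sin2k$ & $k/[2J_0(k)J_1(k)]$\\
$SM^2/8\pi\FT^2$ & $0.50$ & $0.82$ & $1.08$\\
\hline
$c_1$ & $0.50$ & $0.81$ & $1.11$\\
Equation~\ref{eq:cgeneral} & $[0.50,\,1.00]$ & $[0.64,\,1.27]$ & $[0.80,\,1.60]$\\
Equation~\ref{eq:chiggsless} & $[0.50,\,0.50]$ & $[0.69,\,1.00]$ & $[0.90,\,1.86]$\\
\hline
$\sigma/\sanom$ at $\sqrt s=0.8M$ & $3.6$ & $6.0$ & $8.7$\\
Equation~\ref{eq:main2} & $[3.6,\,3.6]$ & $[5.4,\,7.0]$ & $[7.5,\,12.9]$\\
\hline
\end{tabular}
\end{center}
\caption{Exact values and allowed intervals for three Higgsless models \cite{SS,HS,GR2}. Here $k=(\pi/2)\sqrt x$ for the flat interval, and $k=j\sqrt x$ for the hard wall, where $j\simeq2.405$ is the first zero of $J_0$. The numbers are evaluations of the closed forms in the first two rows.}
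\label{tab:models}
\end{table}

For comparison with \cite{LLMS}, we take its collider energy $\sqrt s=200$~GeV. In any Higgsless model, Equation~\ref{eq:main2} then gives $\sigma\ge34\,\sanom$ for $M=210$~GeV and $\sigma\ge3.5\,\sanom$ for $M=250$~GeV, whatever the heavier spectrum may be.

The default TCSM parameters are $\NTC=4$, $\FT=82$~GeV and $g_\rho^2/4\pi=2.91\,(3/\NTC)$ \cite{Lane}, for which $c=309~\mathrm{GeV}/M_V$. With $M=210$~GeV they give $f_1\simeq40$~GeV. Equation~\ref{eq:chiggsless} requires $f_1\ge\FT$, so these parameters can be realized only with a bulk scalar, and we must use Equation~\ref{eq:cgeneral}. If the lightest technivector multiplet is the only one, that equation gives
\begin{equation}
309~\mathrm{GeV}\ \le\ M_V\ \le\ \frac{2.6~\mathrm{TeV}}{D_A(M^2)}\ .
\end{equation}
The baseline value $M_V=200$~GeV of \cite{LLMS} lies outside this interval. It makes the pole term in the cross section about 2.4 times larger than any such model allows. A single additional vector multiplet can accommodate it only if $M_2\lesssim1.7M$.

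Ordinary QCD is not a tower model, but it offers a consistency check of Equation~\ref{eq:slope}. The slope of the $\pi^0$ transition form factor is $1.73\pm0.05~\mathrm{GeV}^{-2}$ \cite{Hoferichter}. With $S=-16\pi L_{10}$ and the value $L_{10}=-(6.0\pm0.7)\times10^{-3}$ quoted in \cite{CSZ}, the right side is $1.4\pm0.2~\mathrm{GeV}^{-2}$, in agreement with the inequality.

\section{Conclusions}

In minimal five--dimensional and moose descriptions of technicolor, we have shown that two--point functions of the technifermion currents bound the combined resonant and non--resonant amplitude for $\epem\to\gamma\PiT$. Below the first pole, the resonances raise the anomaly--mediated cross section by at least a factor $L(s)$, and by at least $\exp(Ss/4\pi\FT^2)$. This includes the $Z$ pole whenever $M>M_Z$. In Higgsless models we have found the smallest cross section compatible with given $S$ and $M$, together with an upper bound. We have also shown that the amplitude cannot vanish below $\sqrt2\,M$. A search that uses these lower bounds obtains a limit valid for the whole class, with no need to choose $M_V$ or a background.

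The bounds neglect resonance widths, and so apply for $|s-M_n^2|\gg M_n\Gamma_n$. They also neglect hadronic loops and higher--dimension operators and, when a bulk scalar is present, the effect of the technipion mass on its wave function. Whether $\varphi^2\ge L$ holds in large--$N$ gauge theories themselves remains open. The Son--Yamamoto equality is not expected to hold there \cite{KPdR}, and lattice calculations of the two form factors at small $s$ could test the inequality.

\end{document}
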